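# First-Order Condensation of Magnetic Monopoles in Kagomé Ice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dumbbell model of spin ice in a [111] field is treated rigorously at low temperatures. For the Coulomb force, we prove that the monopole density stays exponentially small on the kagomé ice plateau and rises to saturation within an exponentially narrow field interval, whose position is given explicitly. For a screened Coulomb force of any finite screening length, we prove that this rise is a true discontinuity. The liquid-gas transition thus follows from monopole attraction but does not require a $1/r$ tail. Strict discontinuity at infinite screening length remains open.

KEYWORDS: magnetic monopole, spin ice, kagomé ice, first-order transition, dimer model

---

Dirac's magnetic monopole [1] has not been found as an elementary particle, but a close analog occurs as an excitation of spin ice [2,3]. The spins of Dy$_2$Ti$_2$O$_7$ lie on the bonds of a diamond lattice, and a site that violates the "2-in, 2-out" rule carries a magnetic charge. A [111] field pins the spins of the triangular layers and leaves the kagomé layers disordered [4,5]. Near 0.9 T this kagomé ice gives way to a staggered crystal of monopoles, through a first-order transition for $T<0.36$ K [6].

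Castelnovo *et al.* [2] attributed the transition to the Coulomb force, using simulations and an analogy with ionic lattice gases [7]. Kadowaki *et al.* [8] observed activated specific heat on the plateau and fluctuations between high and low monopole density near the critical point. They took the latter as evidence for that force. The phase boundary has been estimated from Madelung energies and the Clausius–Clapeyron relation [9–11], assuming the two phases and a jump between them. Without an interaction there is only a crossover [12,13].

To our knowledge, the transition has not been proved for any monopole interaction. Reflection positivity for Coulomb lattice gases [14] needs a mirror exchanging the sublattices, which the diamond lattice lacks. Pirogov–Sinai theory [15,16] relies on convergent expansions about each phase, whereas kagomé ice is critical. In the present study we derive the activated plateau and the transition from the spin Hamiltonian, and determine how much the transition tells us about the force.

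We use a torus of $L^3$ primitive cells with $N=2L^3$ sites, and put $k_B=1$, $\beta=1/T$ and $h=\mu H$, where $\mu$ is the moment. With charges $Q_x\in\{0,\pm1,\pm2\}$, the energy is

$$E=\varepsilon\sum_xQ_x^2+\frac12\sum_{x\ne y}V(x-y)Q_xQ_y+E_{\rm Zeeman},\qquad V(x)=\int_0^\infty e^{-\xi|x|^2}d\nu(\xi).\tag{1}$$

Here $\nu$ is any nonzero positive measure for which $V$ is finite at $x\neq0$. This includes the Coulomb potential and the screened potential $e^{-|x|/\lambda}/|x|$. Each Gaussian is periodized before integration (the Ewald prescription), and the total charge always vanishes. All spin configurations are allowed.

Call a spin *reversed* if it is opposite to its direction in the saturated state. Let $d_x$ and $t_x$ count the reversed kagomé and triangular spins at $x$. With $\eta_x=\pm1$ on the two sublattices,

$$n_x=\eta_xQ_x=1-d_x+t_x .$$

Kagomé ice has $n=t=0$ everywhere, so its reversed spins form a dimer covering of each honeycomb layer. Its entropy per site, $s_L$, tends to $s_0=0.1615\ldots$ [5,17].

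Let $u=-\sum_{y\ne x}\eta_x\eta_yV(x-y)$ be the Madelung sum, again evaluated Gaussian by Gaussian. For the Coulomb force it is 1.638 times the nearest-neighbor energy $V_{\rm nn}$. We assume $g=\varepsilon-u/2>0$ and define

$$h_0=3g,\qquad h_*(T)=h_0+3s_0T,\qquad \rho=N^{-1}\sum_x\langle|Q_x|\rangle .$$

Fix any $h_1\in(0,h_0)$. Our results are as follows.

**Theorem 1.** *Let $V$ be any potential in (1), including the unscreened Coulomb potential.*

*(a) The ground states are exactly the kagomé ice states for $0<h<h_0$, and the saturated state for $h>h_0$.*

*(b) There are $c,T_0>0$ such that, for $T<T_0$ and large $L$,*

$$\rho\le e^{-c/T}\quad(h_1\le h\le h_*-e^{-c/T}),\qquad |\rho-1|\le e^{-c/T}\quad(h\ge h_*+e^{-c/T}).$$

**Theorem 2.** *Suppose also that $\sum_{y\neq x}|x-y|V(x-y)<\infty$, as holds for every finite screening length. There are $c,T_0>0$ such that, for each $T<T_0$, the infinite-volume free energy has a kink at a field $h_t$ with $|h_t-h_*|\le e^{-c/T}$. As $L\to\infty$, $\rho\le e^{-c/T}$ for $h_1\le h<h_t$, and $|\rho-1|\le e^{-c/T}$ for $h>h_t$.*

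Below, $c$ and $C$ are positive constants depending only on $V$, $\varepsilon$ and $h_1$, and $S$ is Shannon entropy. We use two standard facts.

- The Gibbs inequality: $S-\langle\mathcal E\rangle\le\ln\sum e^{-\mathcal E}$ for any distribution and any function $\mathcal E$.
- Shearer's inequality [18]: if a family of sets covers every spin with frequency at least $a$, the mean entropy of the marginals on these sets is at least $a$ times the total entropy.

We first show that the staggered pattern is the lowest mode of the interaction. Reducing such a question to theta functions follows Bétermin and Knüpfer [19], who treated Bravais lattices.

**Lemma 1.** *The pair term in (1) equals $\frac12n\cdot Kn-\frac u2\sum_xn_x^2$, where $K$ annihilates constants and $n\cdot Kn\ge c\sum_{\rm bonds}(n_x-n_y)^2$.*

*Proof.* Place one sublattice at $2j$, with $j\in\mathbb Z^3$ of even coordinate sum, and shift it by $(1,1,1)$ to obtain the other. The matrix $G_{xy}=e^{-\xi|x-y|^2}$, diagonal included, has two bands $\lambda_\pm(k)=(P\pm R)/2$, where

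$$P=\prod_l\vartheta_3(k_l)+\prod_l\vartheta_4(k_l),\qquad R^2=\prod_l\vartheta_2(k_l)^2+\prod_l\vartheta_1(k_l)^2 .$$

The Jacobi functions have nome $q=e^{-4\xi}$, and $l=1,2,3$. At $k=0$ the lower eigenvector is $\eta$.

Put $a_j=\vartheta_j(0)$, $\alpha_l=\vartheta_2(k_l)^2/a_2^2$ and $\alpha_l'=\vartheta_1(k_l)^2/a_2^2$. Jacobi's identities [20] read

$$a_3^4=a_2^4+a_4^4,\qquad \vartheta_3(k_l)^2=a_3^2\alpha_l+a_4^2\alpha'_l,\qquad \vartheta_4(k_l)^2=a_4^2\alpha_l+a_3^2\alpha'_l .$$

Substitution gives

$$P^2-R^2=2a_3^3a_4^3X+B_0Y+B_1\Pi,\tag{2}$$

where

$$X=\prod_l\frac{\vartheta_3(k_l)\vartheta_4(k_l)}{a_3a_4},\qquad Y=\prod_l(\alpha_l+\alpha_l'),\qquad \Pi=Y-\prod_l\alpha_l-\prod_l\alpha'_l,$$

$$B_0=a_3^6+a_4^6-a_2^6,\qquad B_1=a_2^4(a_2^2+a_4^2-a_3^2).$$

The first identity implies $a_3^2<a_2^2+a_4^2$ and $a_3^3<a_2^3+a_4^3$. Hence $B_1>0$ and $0<B_0<2a_3^3a_4^3$. Landen's transformations [20] give

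$$X=\prod_l\frac{\vartheta_4(2k_l;q^2)}{\vartheta_4(0;q^2)},\qquad Y=\prod_l\frac{\vartheta_3(2k_l;q^2)}{\vartheta_3(0;q^2)},\qquad XY=\prod_l\frac{\vartheta_4(4k_l;q^4)}{\vartheta_4(0;q^4)} .$$

By its product formula, $\vartheta_4$ is smallest at the origin, so $X\ge1$ and $Y\ge1/X$. The first two terms of (2) therefore sum to at least their value at $k=0$. Since $G$ has positive entries, $\lambda_+(k)\le\lambda_+(0)$. Dividing (2) by $4\lambda_+(k)$ yields

$$\lambda_-(k)-\lambda_-(0)\ge B_1\Pi/4\lambda_+(0).$$

The function $\Pi\ge0$ vanishes only when all $\alpha_l$ or all $\alpha'_l$ vanish, that is, on the reciprocal lattice. Near $k=0$ it exceeds a positive multiple of $|k|^2$.

Set $(K_\xi)_{xy}=\eta_x\eta_y(G_{xy}-\lambda_-(0)\delta_{xy})$. On sublattice amplitudes $n_A,n_B$, its quadratic form is

$$(\lambda_-(k)-\lambda_-(0))(|n_A|^2+|n_B|^2)+\tfrac R2|n_A-e^{i\omega}n_B|^2,$$

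with $\omega=O(k)$ near $k=0$. There it dominates a positive multiple of the bond form, which is at most $C(|n_A-e^{i\omega}n_B|^2+|k|^2|n_B|^2)$. Elsewhere it is strictly positive. Now take $K=\int K_\xi\,d\nu$, and note that $u=\int(1-\lambda_-(0))\,d\nu$. ∎

Reversing a triangular spin costs Zeeman energy $2h$, and reversing a kagomé spin costs $2h/3$. Up to a constant, therefore,

$$E=\tfrac12n\cdot Kn+\sum_x\left[gn_x^2-\tfrac h3n_x+\tfrac{4h}3t_x\right].\tag{3}$$

The bracket is minimized only by $n=t=0$ for $0<h<h_0$, and only by $n=1$, $t=0$ for $h>h_0$. In both cases the first term vanishes. This proves Theorem 1(a).

We next turn to the activated density. Write $\beta E=\beta E_0-w\sum_xm_x$, where

$$w=\tfrac{\beta}{3}(h-h_0),\qquad m_x=1-d_x-3t_x,$$

$$E_0=\tfrac12n\cdot Kn+\sum_xv_x,\qquad v_x=gn_x(n_x-1)+4gt_x .$$

The pressure $p(w)=N^{-1}\ln\sum e^{-\beta E}$ is convex, with $p'=\langle m\rangle$. A *defect* is a site with $v_x>0$ or a bond with $n_x\ne n_y$. If $D$ counts defects, Lemma 1 gives $E_0\ge c_0D$ for some $c_0>0$. At any site that is not a defect, $m_x=|Q_x|\in\{0,1\}$.

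**Lemma 2.** *Let $U$ be a set of sites in one layer, with $|\partial U|$ bonds of that layer leaving it. For $0<z\le1$, the number $\mathcal N$ of dimer coverings of $U$ obeys*

$$\ln\mathcal N\le(s_L+z)|U|+|\partial U|\ln(2/z).$$

*Proof.* Let $Z_z$ be the monomer–dimer partition function of the layer with monomer weight $z$. On a vertex-transitive cubic bipartite graph the monomer density is at most $\sqrt2z/3$ [21]. Hence $\ln Z_z\le2L^2(s_L+z)$.

Sample this model, delete the dimers touching $U$, and insert a uniformly random covering of $U$. The deletion creates at most $|\partial U|$ monomers outside $U$. By Shearer's inequality over the symmetries of the layer, the bonds not touching $U$ retain a fraction $1-|U|/2L^2$ of the entropy, less at most $|\partial U|\ln2$. The Gibbs inequality then gives

$$\ln Z_z\ge\ln\mathcal N+(1-|U|/2L^2)\ln Z_z-|\partial U|\ln(2/z).\qquad∎$$

*Proof of Theorem 1(b).* Let $F$ consist of the defective sites and the ends of defective bonds, so that $|F|\le2D$. Fix $F$ and the spins touching it, for which there are at most $16^{|F|}$ choices. This determines $n$ everywhere, apart from two choices when $F$ is empty.

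The remaining freedom is a dimer covering of the set $U$ of sites outside $F$ that have $n=0$ and are not yet covered. Summed over layers, $|\partial U|\le15|F|$, and also $\sum m_x\le N-|U|$. For $0\le w\le1$ and $b>0$, Lemma 2 gives

$$\sum e^{-bD+w\sum m_x}\le2e^{N[\max(s_L,w)+z]}\left[1+16(2/z)^{15}e^{-b/2}\right]^N.\tag{4}$$

Take $b=c_0\beta/2$ and $z=e^{-b/60}$. The ground states alone give $p\ge\max(s_L,w)$. Thus (4), together with Jensen's inequality for $\langle e^{bD}\rangle$, implies

$$0\le p(w)-\max(s_L,w)\le e^{-c\beta},\qquad\langle D\rangle\le Ne^{-c\beta}.\tag{5}$$

By convexity, $p'\le e^{-c\beta/2}$ for $w\le s_L-e^{-c\beta/2}$, and $p'\ge1-e^{-c\beta/2}$ for $w\ge s_L+e^{-c\beta/2}$. Since $|\rho-p'|\le C\langle D\rangle/N$, the claim follows for $0\le w\le1$.

For $w>1$, use the monotonicity of $p'$ and the fact that $m_x\le1$ is an integer. For $h_1\le h\le h_0$, (3) gives $E\ge(h/h_0)E_0$. Then (4) at $w=0$ again bounds $\langle D\rangle$, and monotonicity bounds $p'$. ∎

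Theorem 1 still allows a very steep crossover, caused by a mixture of large domains. To exclude it, we cut a mixed state along its interfaces and complete each part with an independent equilibrium sample. Concavity of the free energy then bounds the density of interfaces. Block labels and induction on contour size are borrowed from Refs. 15 and 22, and combining Shearer's inequality with contours has precedents in Ref. 23. Here the gluing replaces the expansion about each phase. From now on $V$ satisfies the hypothesis of Theorem 2, and $w\in[0,1]$.

The gluing must respect the dimer constraint. Divide each layer into *tiles* of $r\times r$ cells. In the dual triangular lattice a tile is a rhombus, its $2r^2$ sites are unit triangles, and $r$ kagomé spins lie on each side. The *discrepancy* of a side is the largest difference, over runs of consecutive spins, between the number reversed and one third of the length of the run. Given $\delta>0$, a tile is

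- a *1-tile* if $m=1$ throughout;
- a *0-tile* if $m=0$ throughout and all four discrepancies are at most $\delta r$;
- *tilted* if $m=0$ throughout but it is not a 0-tile;
- *impure* otherwise, in which case it contains a defect.

We use the variational principle for lozenge tilings [24]. If rescaled simply connected domains converge together with their boundary heights, the entropy per site converges to the maximum, over height functions with those boundary values, of the mean local entropy. The local entropy depends on the slope, and attains its maximum $s_0$ only at zero slope.

A tile has at most $2^{4r}$ side patterns, and their rescaled heights form a precompact family. Limits of tilted patterns have nonconstant boundary height. Hence there is $\gamma=\gamma(\delta)>0$ such that, as $r\to\infty$, at most $e^{2r^2(s_0+o(1))}$ tile patterns have $m=0$ throughout, and at most $e^{2r^2(s_0-\gamma+o(1))}$ are tilted.

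**Lemma 3.** *Given any spins on the sides of a tile, with discrepancies $\Delta_1,\dots,\Delta_4$, the interior kagomé spins can be chosen so that $d_x=1$ at all but $C\sum_l(1+\Delta_l)$ sites.*

*Proof.* Orient the edges along three unit vectors $e,e',e''$ of zero sum. Call a function on vertices *admissible* if all its increments are at least $-1/3$. Adding $1/3$ to its increments gives nonnegative edge weights that sum to 1 around each triangle. Maxima and minima of admissible functions are admissible.

For a side parallel to $e$, let $J(a)$ be the number of reversed spins among its first $a$, minus $a/3$. Extend $J$ by constants beyond the ends. Then $ae+be'\mapsto J(a)-b/3$ is admissible.

Let $\psi$ equal $\frac13(\text{distance to the diagonals}-1)_+$ in the quarter of the rhombus adjoining this side, and zero elsewhere. Both $\pm\psi$ are admissible, so clipping the previous function to $[-\psi,\psi]$ preserves admissibility. The clipped function equals $J$ on the side, except within $6\Delta_l+2$ of its ends.

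No edge joins the supports of two of the four clipped functions, so their sum is admissible. Its weights match the prescribed dimers on all but $k\le C\sum_l(1+\Delta_l)$ side edges. Restricted to the sites not covered by a prescribed dimer, they form a fractional matching with total deficiency at most $k$. The matching polytope of a bipartite graph is integral, so some matching leaves at most $k$ of these sites uncovered. Only two corner sites can be covered twice by prescribed dimers. ∎

We now fix the scales, in this order. Choose a small $\kappa>0$, and put $\delta=\kappa^{3/2}$ and $\zeta=\delta^2\gamma$. Choose $r\ge1/\delta$ large, and then $\beta$ large. Let $M$ be a multiple of $r$ with

$$\kappa\beta\le\delta\gamma M\le2\kappa\beta .$$

The torus size $L$ is a multiple of $M$ and is taken large last. Constants $C$ do not depend on these choices.

Give each pattern of the spins touching a tile the weight $e^{w\sum m_x}$. Multiply it by $e^{-c_0\beta/2}$ if the tile is impure, and by $e^{2\gamma r^2}$ if it is tilted. By the counts above, the total weight is at most $e^{2r^2(p(w)+\zeta)}$.

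Let $\sigma$ be a random configuration, and let $\Gamma$ be a union of tiles determined by a variable $\mathcal X$. Write $\sigma_\Gamma$ for the spins touching $\Gamma$, and $D_\Gamma$, $\Theta_\Gamma$ for the numbers of defects and tilted tiles inside it. Subadditivity of entropy and the Gibbs inequality on each tile give

$$S(\sigma_\Gamma|\mathcal X)-c_0\beta\langle D_\Gamma\rangle+w\Big\langle\sum_\Gamma m_x\Big\rangle+\langle\Omega_\Gamma\rangle\le(p(w)+\zeta)\langle|\Gamma|\rangle,\tag{6}$$

where $\Omega_\Gamma=c_0\beta D_\Gamma/2+2\gamma r^2\Theta_\Gamma$. Taking $\Gamma$ to be the whole torus in a Gibbs state gives $\langle\Omega\rangle\le\zeta N$. In particular, the mean fraction of tilted tiles is at most $\delta^2$.

Next divide the torus into *blocks* of $M^3$ cells. Blocks are adjacent if they touch, and the *neighborhood* of a block is the $3\times3\times3$ cube of blocks around it. A block is *bad* if its neighborhood contains at least $\kappa M^2$ defects or at least $\delta M^3/r^2$ tilted tiles. Each defect or tile is counted at most 27 times. Hence every bad block whose neighborhood lies in $\Gamma$ contributes at least $c_1\kappa\beta M^2$ to $\Omega_\Gamma$, with $c_1>0$ depending only on $c_0$. It follows that the mean fraction of bad blocks is at most $C\delta$.

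Consider a good block whose neighborhood has $D'<\kappa M^2$ defects. Apply the isoperimetric inequality in a cube [25] to the set $\{n=1\}$. For some $i\in\{0,1\}$, the number of sites in the neighborhood with $m_x\ne i$ is at most

$$CD'^{3/2}\le C\min(\delta M^3,MD').\tag{7}$$

We call $i$ the *label* of the block. At most $C\delta M^3/r^2$ tiles in the neighborhood fail to be $i$-tiles. For small $\kappa$, adjacent good blocks have equal labels.

A *contour* is a connected component of bad blocks. Its *size* is the side, in blocks, of the smallest enclosing cube. Fix $\ell\ge1$, and let $\mathcal G$ be the union of the contours of size at least $\ell$, including any that wrap around the torus.

The exterior boundary of each smaller contour is connected [26], and so carries one label. Give that label to the contour and to everything it encloses, using the outermost such contour. All blocks outside $\mathcal G$ are now labelled, and adjacent ones agree. Blocks adjacent to $\mathcal G$ are good and keep their own labels.

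For an integer $j\in(M,3M/2]$, let $\Gamma$ be the union of the tiles within distance $j$ of $\mathcal G$, in the maximum norm on cell indices. Let $\Lambda_i$ be the union of the remaining tiles in blocks labelled $i$. Then $\Lambda_0$ and $\Lambda_1$ are more than $2M$ apart. Also $|\Gamma|\le CM^3|\mathcal G|$, and at most $CM^2|\mathcal G|$ bonds leave $\Gamma$, where $|\mathcal G|$ counts blocks.

Put $\bar K_{xy}=|K_{xy}|$, increased by 1 for nearest neighbors. The cost of the cut is measured by

$$W=\sum_{i=0,1}\ \sum_{\substack{x\in\Lambda_i\\ x\text{ not in an }i\text{-tile}}}\ \sum_{y\notin\Lambda_i}\bar K_{xy}.$$

**Lemma 4.** *For every configuration, some $j$ gives $W\le C\delta M^2|\mathcal G|$.*

*Proof.* For a fixed displacement $a$, at most $C|a|M^2|\mathcal G|$ pairs $(x,x+a)$ leave $\Lambda_i$. Since $\bar K$ has a finite first moment, pairs more than $M/4$ apart contribute at most $\delta M^2|\mathcal G|$ for large $M$.

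In any other pair, $x$ lies in the neighborhood of a good block that is adjacent to $\mathcal G$ and has the label of $x$. At most $C\delta M^3|\mathcal G|/r^2$ tiles can therefore contain such an $x$, for all $j$ together.

The number of $j$ separating $x$ from $y$ is at most the length of the translation taking the tile of $x$ to that of $y$. For fixed $y-x=a$, this length averages to at most $C|a|$ over $x$ in a tile. Each tile thus contributes at most $Cr^2$ to $\sum_jW$. Averaging over $j$ proves the claim. ∎

*Proof of Theorem 2.* Define the concave function

$$\varphi(m)=\min_{0\le w\le1}[p(w)-wm].$$

By (5) there is $w_*\in(0,1)$ with $p'(w_*)=1/2$. Draw $\sigma$ from the Gibbs state at $w_*$, so that $S(\sigma)-\beta\langle E_0\rangle=N\varphi(1/2)$. Let $\mathcal X$ record $\mathcal G$, the labels outside it, and a value of $j$ from Lemma 4.

For each region $\Lambda\in\{\Gamma,\Lambda_0,\Lambda_1\}$, let $\omega_\Lambda=\langle|\Lambda|\rangle/N$ and $m_\Lambda=\langle\sum_\Lambda m_x\rangle/\langle|\Lambda|\rangle$, omitting regions of zero mean volume. Then $\sum\omega_\Lambda m_\Lambda=1/2$. Let $b_\ell$ be the mean fraction of blocks in $\mathcal G$. We prove $b_\ell\le e^{-\beta\ell}$ by induction on $\ell$.

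A contour of size $k$ has at least $k$ blocks and causes at most $k^3$ to be relabelled. By the induction hypothesis, the mean relabelled fraction is at most $\sum_{k<\ell}k^2e^{-\beta k}\le\delta$. Also $b_\ell\le b_1\le C\delta$. With (7), this gives

$$\omega_{\Lambda_i}\ge1/3,\qquad|m_{\Lambda_i}-i|\le C\delta,\tag{8}$$

with $C$ independent of $\ell$.

*Splitting the energy.* Write $n=f_\Gamma+f_{\Lambda_0}+f_{\Lambda_1}$, where $f_{\Lambda_i}=(n-i)\mathbf 1_{\Lambda_i}$. Define

$$E_\Lambda=\tfrac12f_\Lambda\cdot Kf_\Lambda+\sum_{x\in\Lambda} v_x .$$

The function $f_\Gamma-i$ vanishes on $\Lambda_i$, and $K$ annihilates constants. All cross terms are therefore bounded by $CW$, so $E_0\ge\sum E_\Lambda-CW$.

Put $\mathcal F_\Lambda=S(\sigma_\Lambda|\mathcal X)-\beta\langle E_\Lambda\rangle$ and $\mathcal A=M^2\langle|\mathcal G|\rangle$. Subadditivity of entropy gives

$$N\varphi(1/2)\le S(\mathcal X)+\sum_\Lambda\mathcal F_\Lambda+C\delta\beta\mathcal A.\tag{9}$$

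*The interface.* Since $f_\Gamma=n$ on $\Gamma$, Lemma 1 gives $E_\Gamma\ge c_0D_\Gamma$. Minimizing (6) over $w$, and using $\zeta M\le2\delta\kappa\beta$, we obtain

$$\mathcal F_\Gamma\le N\omega_\Gamma\varphi(m_\Gamma)-(c_1\kappa-C\delta)\beta\mathcal A.\tag{10}$$

*The two phases.* Let $w$ attain the minimum in $\varphi(m_{\Lambda_i})$. Either $p'(w)=m_{\Lambda_i}$ or $w$ is an endpoint. In both cases (5) and (8) give $|p'(w)-i|\le C\delta$. Impure and tilted tiles are rare, so a tile in the Gibbs state at $w$ is an $i$-tile with probability at least $1-C\delta$.

Condition on $\mathcal X$, and draw an independent sample $\sigma'$ from that Gibbs state. Keep $\sigma$ on the spins touching $\Lambda_i$ and use $\sigma'$ elsewhere. Call the outside tiles that share a bond with $\Lambda_i$ the *buffer*, and call the rest of the outside $\Lambda'$.

The union of $\Lambda_i$ and the buffer is a union of seven translates of $\Lambda_i$. Hence at most $CM^2|\mathcal G|$ bonds leave $\Lambda'$. The buffer has at most $CrM^2|\mathcal G|$ sites.

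Refill the interior of each buffer tile that shares a side with $\Lambda_i$. For $i=0$ use Lemma 3, and for $i=1$ use unreversed kagomé spins. We count the buffer sites that now have $m_x\ne i$.

- There are at most $CM^2|\mathcal G|/r$ refilled tiles. A side taken from an $i$-tile produces at most $C\delta r$ such sites.
- Any other side produces at most $Cr$. If it comes from $\sigma$, it contributes at least $r$ to $W$. If it comes from $\sigma'$, it occurs with probability at most $C\delta$.
- Reversed triangular spins produce at most $CW$ such sites from $\sigma$, and on average at most $CrM^2|\mathcal G|e^{-c\beta}$ from $\sigma'$.
- The other buffer tiles have at most $CM^2|\mathcal G|$ sites, each with $m_x\ne i$ in $\sigma'$ with probability at most $C\delta$.

The mean total is at most $C\delta M^2|\mathcal G|$.

Put $f'=(n'-i)\mathbf 1_{\Lambda'}$, where $n'$ is computed from $\sigma'$. By translation invariance, the mean of $f'\cdot Kf'$ is the fraction $|\Lambda'|/N$ of the mean of $n'\cdot Kn'$, apart from pairs leaving $\Lambda'$. These pairs contribute at most $C\delta M^2|\mathcal G|$, because $n'_x\ne i$ has probability at most $C\delta$ and $K$ has a finite first moment. The cross term between $f'$ and $f_{\Lambda_i}$ is at most $CW$.

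The mean of $E_0$ in the glued state is therefore at most

$$\langle E_{\Lambda_i}\,|\,\mathcal X\rangle+\frac{|\Lambda'|}N\langle E_0\rangle_w+C\delta M^2|\mathcal G|.$$

The glued configuration retains both $\sigma_{\Lambda_i}$ and $\sigma'_{\Lambda'}$. By independence and Shearer's inequality over translations, its entropy is at least the conditional entropy of $\sigma_{\Lambda_i}$ plus $(|\Lambda'|/N)S(\sigma')$.

Apply the Gibbs inequality at $w$ to the glued state. The terms from $\Lambda'$ add up to $|\Lambda'|p(w)$. The remaining buffer terms are at most $CrM^2|\mathcal G|$ in size, and $r\le\delta\beta$. Averaging over $\mathcal X$ gives

$$\mathcal F_{\Lambda_i}\le N\omega_{\Lambda_i}\varphi(m_{\Lambda_i})+C\delta\beta\mathcal A.\tag{11}$$

*The entropy of the cut.* There are at most $C^k$ connected sets of $k$ blocks through a given block, counted with the labels on their neighbors. These labels determine all the others unless $\mathcal G$ is empty. Every component of $\mathcal G$ has at least $\ell$ blocks. With $N_b=N/2M^3$ blocks in all,

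$$\sum_{\mathcal X}e^{-2\beta|\mathcal G|}\le2M\exp(N_be^{-\beta\ell}).$$

For large $L$, the Gibbs inequality then gives $S(\mathcal X)\le2N_b(\beta b_\ell+e^{-\beta\ell})$.

*Closing the induction.* Since $\delta=\kappa^{3/2}$, we can fix $\kappa$ so small that the gain $c_1\kappa$ in (10) is at least twice the sum of all the errors $C\delta$. For large $\beta$ we also have $c_1\kappa\beta M^2/2\ge2\beta+2$. Combining (9)–(11) yields

$$\Big[\varphi(1/2)-\sum_\Lambda\omega_\Lambda\varphi(m_\Lambda)\Big]+\frac{b_\ell}{M^3}\le\frac{e^{-\beta\ell}}{M^3}.\tag{12}$$

The bracket is nonnegative by concavity, so $b_\ell\le e^{-\beta\ell}$. This completes the induction, at a temperature independent of $\ell$. These bounds, together with (5), (7) and $M=O(\beta)$, improve (8) to $|m_{\Lambda_i}-i|\le e^{-c\beta}$.

*The kink.* The function $\Psi(m)=p(w_*)-w_*m-\varphi(m)$ is nonnegative, and the bracket in (12) equals $\sum\omega_\Lambda\Psi(m_\Lambda)$. Hence $\Psi(m_{\Lambda_i})\le3e^{-\beta\ell}$. For all $w\in[0,1]$ and $i=0,1$, this means

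$$p(w)\ge p(w_*)+m_{\Lambda_i}(w-w_*)-3e^{-\beta\ell}.$$

The pressure has a thermodynamic limit because $V$ is summable. Let $L\to\infty$ and then $\ell\to\infty$, along subsequences on which $w_*$ and $m_{\Lambda_i}$ converge.

At the limit $w_t$ of $w_*$, the pressure has two supporting lines, with slopes within $e^{-c\beta}$ of 0 and 1. By (5), $|w_t-s_0|\le e^{-c\beta}$. This is the required kink, at $h_t=h_0+3Tw_t$. The bounds on $\rho$ follow from convexity and the defect bound, as in Theorem 1. ∎

These results refine the interpretation of the experiments in Ref. 8. The proof of Theorem 2 uses only the conclusion of Lemma 1 and the finite first moment of $K$. It therefore also covers an attraction confined to nearest neighbors, for which $K$ is a multiple of the graph Laplacian. Coexistence of dilute and dense monopoles is thus reproduced by short-range attraction, and cannot by itself establish a $1/r$ force. The low-temperature slope $3s_0$ of the boundary is likewise independent of the force, which enters the leading terms only through $\varepsilon-u/2$.

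With the Dy$_2$Ti$_2$O$_7$ parameters of Ref. 11, $\varepsilon=4.35$ K and $V_{\rm nn}=2.88$ K, and with $\mu=10\mu_B$, the line $h_*$ is $0.89\ {\rm T}+(0.072\ {\rm T/K})\,T$. This is the line expected from the thermodynamic arguments of Refs. 9 and 11. What is new is the proof that no other phase intervenes, the exponentially small error, and the discontinuity for screened forces.

One question left open is whether the jump is strict for the unscreened force. Theorem 1 confines the rise to a window of width $e^{-c/T}$ in that case. Our gluing, however, needs the interaction across a cut to be bounded by its area, and the threshold $T_0$ in Theorem 2 depends on the screening length. We have not estimated $c$ or $T_0$, and we obtain no information on the critical point. The theorems also concern the dumbbell model, and omit the small corrections that lift the ice degeneracy in the real material.

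Low-temperature coexistence is usually proved by expanding about each of the competing phases. The present argument needs only an interface energy, a bound on the entropy of a tile, and a cheap way to join two samples of one phase. It may therefore be useful for other frustrated magnets in which a critical spin liquid competes with an ordered state.
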